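# Eyring–Kramers laws for both Liouvillian gaps of the two-photon driven Kerr resonator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-photon driven Kerr resonator has two slow Liouvillian eigenvalues. One, $\lambda_{\rm SSB}$, governs the symmetry-broken phase beyond its second-order dissipative phase transition. The other, $\lambda_{\rm 1st}$, governs metastability around its first-order transition. Both have been observed to close exponentially towards the thermodynamic limit. Here we prove closed asymptotic formulas for both, including their prefactors and error bounds. We treat the zero-temperature master equation with detuning, Kerr nonlinearity, and one- and two-photon loss, without assuming weak damping or proximity to a bifurcation. We first show that the Liouvillian has the same eigenvalues as a two-mode operator of Kramers type built on a birth–death chain. We then count its slow eigenvalues and evaluate them. The result proves, for this model, a recently conjectured relation between relaxation rates and the purified steady state. It also gives the large-amplitude bit-flip rate of a cat qubit to all orders in loss and detuning.

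## Main

At a dissipative phase transition (DPT), the steady state of an open system becomes nonanalytic and eigenvalues of its Liouvillian approach zero [1]. Beaulieu *et al.* [2] observed a first- and a second-order DPT in one two-photon driven Kerr resonator. They measured the two slow rates, compared them with numerical diagonalization, and fitted their minima to $e^{\alpha L}$, where $L$ is a scaling parameter.

Analytical work on such rates has a long history. Barrier approximations to the complex-$P$ equation give tunneling times of bistable parametric oscillators [3,4], and have recently been extended to finite detuning [5]. Semiclassical theories apply at weak damping [6] or near threshold [7]. Instanton methods give exponents [8,9]. For cat qubits, second-order perturbation theory gives the bit-flip rate [10], and Liang and Robin have proved its exponential suppression under weak perturbation [11].

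Noachtar and Clerk [12] conjectured a general rule for systems with hidden time-reversal symmetry [13]: near a first-order DPT, the exponent of the slow rate is a barrier read off from a purification of the steady state. Proving such a rule is difficult because the Liouvillian is not self-adjoint, and the complex-$P$ equation is generally not a diffusion on a real space. To our knowledge, no proof of the sharp rates has been given, nor have the general prefactors been found in the tristable region that contains the first-order DPT.

In this article we prove the exponent and the prefactor of both rates. We also show that no other eigenvalue has an exponentially small real part. The results are stated below and proved in the Methods and Supplemental Material.

### Steady state and phase diagram

We consider

$$H=\Delta a^\dagger a+\frac U2a^{\dagger2}a^2+\frac G2(a^{\dagger2}+a^2),$$

$$\partial_t\rho=-\mathcal L\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho+\kappa_2\mathcal D[a^2]\rho, \tag{1}$$

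where $\mathcal D[O]\rho=O\rho O^\dagger-\{O^\dagger O,\rho\}/2$. This is the model of Ref. [2] without dephasing and thermal photons.

In the thermodynamic limit $L\to\infty$, we fix $U\in\mathbb R$ and $\kappa_2>0$, and take $G=\tilde GL>0$ and $\Delta/L\to\tilde\Delta$. We allow both scalings of the one-photon loss discussed in Ref. [2]: either $\kappa=\tilde\kappa L>0$, or $\kappa>0$ fixed, as in the experiment.

Define

$$\gamma=\frac\kappa2+i\Delta,\qquad g=\kappa_2+iU,\qquad r=\frac\gamma g,\qquad q(x)=\gamma+gx .$$

The photon numbers of the nonzero mean-field fixed points are the positive solutions of $|q(n)|=G$. The two roots are

$$n_\pm=-\operatorname{Re}r\pm\sqrt{G^2/|g|^2-(\operatorname{Im}r)^2}.$$

There are three regions:

- **I (vacuum):** $|q(x)|>G$ for all $x\ge0$.
- **II (bistable):** $|\gamma|<G$, that is, $n_-<0<n_+$.
- **III (tristable):** $0<n_-<n_+$. This requires $\Delta U<0$.

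Throughout, these inequalities are assumed to remain strict after dividing by $L$ and taking the limit.

The steady state is known exactly [14,15]. It has a purification whose weight on $2x$ photons is $e^{-V(x)}$ up to algebraic factors, where

$$V(x)=\int_0^x\ln\frac{|q(x')|^2}{G^2}\,dx'. \tag{2}$$

At a positive root, $V(n_\pm)=2\operatorname{Re}[r\ln(1+n_\pm/r)]-2n_\pm$.

Up to $o(L)$, the photon number $n_{\rm ss}$ is the global minimizer of $V$. The second-order DPT is the boundary between I and II, where $n_+$ vanishes. The first-order DPT lies inside III, at $V(n_+)=0$.

### Dynamical properties

The symmetry $a\to-a$ splits $\mathcal L$, acting on trace-class operators, into an even and an odd block. Our first result counts the slow modes.

*There is a constant $C$ such that, for large $L$, the spectrum of $\mathcal L$ in $\operatorname{Re}\lambda<L^{-C}$ consists exactly of:*

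- *$0$ in region I;*
- *$0$ and one odd eigenvalue $\lambda_{\rm SSB}$ in region II;*
- *$0$, one odd eigenvalue $\lambda_{\rm SSB}$ and one even eigenvalue $\lambda_{\rm 1st}$ in region III.*

*All these eigenvalues are real and algebraically simple.*

Their values involve the photon number $n_s$, the damping $\kappa_s$ and the unstable rate $\mu$ of the mean-field saddle:

$$\kappa_s=\kappa+4\kappa_2n_s,\qquad \mu=\sqrt{D+\kappa_s^2/4}-\kappa_s/2. \tag{3}$$

In region II, $n_s=0$ and $D=G^2-|\gamma|^2$. In region III, $n_s=n_-$ and $D=2|g|^2n_-(n_+-n_-)$.

Below, $\simeq$ means equality up to a factor $1+O(\varepsilon_L)$. Here $\varepsilon_L=L^{-1/2}$, except in region II at fixed $\kappa$, where $\varepsilon_L=(\ln L/L)^{1/2}$.

#### Second-order transition

*Throughout region II, the symmetry-broken states relax at the rate*

$$\boxed{\lambda_{\rm SSB}\simeq\frac\mu\pi\,\frac{|\gamma|}G\,\Theta(r)\sqrt{\frac{2(n_+-n_-)}{|n_-|}}\;e^{V(n_+)}} \tag{4}$$

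*where $\Theta(r)=2\pi\,|r^{r-1/2}e^{-r}/\Gamma(r)|^2$, with the principal branch.*

The factor $\Theta$ tends to one as $|r|\to\infty$. Setting $\Theta=1$ and $\kappa=0$ gives the barrier approximation of Ref. [5], which fails at small detuning. Equation (4) has no such restriction. In particular, for fixed $\kappa$ and $\Delta$ and cat size $\bar n=G/|g|\to\infty$, we have $n_\pm=\pm\bar n-\operatorname{Re}r+O(1/\bar n)$, and so

$$\lambda_{\rm SSB}\simeq\frac{4|g|}{|\Gamma(r)|^2}\,\bar n^{\,2\operatorname{Re}r}\,e^{-2\bar n}. \tag{5}$$

The bit-flip rate is $\lambda_{\rm SSB}/2$. To lowest order in $r$, Eq. (5) reads $(\kappa^2+4\Delta^2)e^{-2\bar n}/|g|$. This agrees with Ref. [10] at $U=0$, and with the formula proposed in Ref. [5] at $\kappa=0$. Higher orders therefore change the power of $\bar n$ but leave the exponent $2\bar n$ intact. The zeros of $1/\Gamma$ give dips near $\Delta=-U,-2U,\dots$ at weak loss, as seen numerically in Ref. [5].

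#### First-order transition

Let $S_v=V(n_-)$ and $S_b=V(n_-)-V(n_+)$ be the barriers seen from the vacuum and from the bright states.

*Throughout region III,*

$$\boxed{\lambda_{\rm SSB}\simeq w_b,\qquad\lambda_{\rm 1st}\simeq w_b+w_v} \tag{6}$$

*where*

$$w_b=\frac\mu{2\pi}\sqrt{\frac{n_+}{n_-}}\;e^{-S_b},\qquad w_v=\frac\mu\pi\,\frac G{|\gamma|}\sqrt{\frac{n_+}{2(n_+-n_-)}}\;e^{-S_v}. \tag{7}$$

Three consequences bear on Ref. [2].

First, integrating Eq. (2) gives

$$S_b=\frac{4G}{|g|}(\sin\vartheta-\vartheta\cos\vartheta),\qquad\cos\vartheta=\frac{\kappa_2|\Delta|+\kappa|U|/2}{|g|G}. \tag{8}$$

Hence $\partial S_b/\partial|\Delta|=-4\kappa_2\vartheta/|g|^2$. The bright-state barrier depends on detuning only through the two-photon loss. This accounts for the sensitivity of $\lambda_{\rm 1st}$ to $\kappa_2$ found numerically in Ref. [2].

Second, $S_v$ increases strictly with $|\Delta|$. Its derivative is $\int_0^{n_-}2(|\Delta|-|U|x)|q(x)|^{-2}dx$, and $n_-<|\Delta/U|$. Region III, when nonempty, is an interval of $|\Delta|$, with $S_v=0$ at its lower end and $S_b=0$ at its upper end. The barriers therefore cross exactly once, at the first-order point $\Delta_c$. The exponent of the minimum of $\lambda_{\rm 1st}$ near this point is

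$$\alpha=-\lim_{L\to\infty}S_b(\Delta_c)/L .$$

Third, the bright phase has steady-state weight $w_v/(w_v+w_b)+o(1)$ (Sec. S2). This gives a relation between measurable quantities with no fitting parameter:

$$\lambda_{\rm SSB}/\lambda_{\rm 1st}=1-n_{\rm ss}/n_++o(1).$$

Equation (6) also gives $\ln\lambda_{\rm 1st}=-\min(S_v,S_b)+O(\ln L)$, which is the barrier rule of Ref. [12]. The rule applies to the even block. On the bright side of the transition, the odd eigenvalue is exponentially smaller still.

### Conclusions

We have identified all exponentially slow modes of Eq. (1) and determined their rates with vanishing relative error. For this model, the exponential laws fitted in Ref. [2] now have proofs, explicit exponents and explicit prefactors.

The results exclude the boundaries between regions, including the second-order critical point itself. They also exclude dephasing and thermal photons, which break hidden time-reversal symmetry and can change the exponents. Both are present in the device of Ref. [2], so we do not claim a quantitative fit to its data.

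## Methods

The constant $C$ may change from line to line and is independent of $L$, which is taken large. A bar denotes complex conjugation.

The purification below comes from Refs. [15,16]. The modified norm follows Dolbeault, Mouhot and Schmeiser [17]; see Ref. [18] for related Lindbladian estimates. The use of a trial vector with a reflection symmetry follows work on the Kramers–Fokker–Planck equation [19].

### The doubled system

Identify a Hilbert–Schmidt matrix $X$ with the two-mode vector $\sum X_{mn}|m\rangle_a|n\rangle_b$. Set $c=(a+b)/\sqrt2$, $d=(a-b)/\sqrt2$, $N=c^\dagger c$, and

$$A=q(N/2)\,c+iGc^\dagger .$$

Define sequences $\phi$ and $s$ by $\phi(0)=\phi(1)=1$, $s(0)=\gamma$, and

$$s(m)=q(m/2)\sqrt{m+1}\,\phi(m+1)=-iG\sqrt m\,\phi(m-1),\qquad m\ge1. \tag{9}$$

In the Fock basis of $c$, for sequences with $f(-1)=h(-1)=0$,

$$[A(f\phi)](m)=s(m)[f(m+1)-f(m-1)],$$

$$[A^\dagger(h/\bar s)](m)=\frac{h(m-1)-h(m+1)}{\bar\phi(m)}. \tag{10}$$

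Thus $A^\dagger A$ generates a birth–death chain with weights $p(m)=|\phi(m)|^2$ and conductances $|s(m)|^2$. The even part $\psi$ of $\phi$ satisfies $A\psi=0$.

Let $\Psi$ be the matrix of $\psi\otimes|0\rangle_d$, and let $B=iH+\frac\kappa2a^\dagger a+\frac{\kappa_2}2a^{\dagger2}a^2$, a symmetric matrix. On the $d$-vacuum, $a-b$ vanishes and $B_a-B_b$ acts as $d^\dagger A$. Hence $a\Psi=\Psi a^\dagger$ and $B\Psi=\Psi B$.

The Heisenberg generator is $\mathcal L^\dagger O=B^\dagger O+OB-\kappa a^\dagger Oa-\kappa_2a^{\dagger2}Oa^2$. Moving $\Psi$ through its right-hand factors gives

$$(\mathcal L^\dagger O)\Psi=\Lambda(O\Psi),\qquad\Lambda=B_a^\dagger+B_b-\kappa a^\dagger b-\kappa_2a^{\dagger2}b^2. \tag{11}$$

Section S1 proves that $\Lambda$ and $\mathcal L$ have the same eigenvalues and algebraic multiplicities in each parity block.

Substituting $c$ and $d$ yields $\Lambda=K+W^\dagger-W$, with

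$$K=d^\dagger d\,K_1,\qquad K_1=\kappa+2\kappa_2N,\qquad W=d^\dagger A+\tfrac g2c^\dagger d^\dagger d^2 .$$

Write $v=\sum_kv_k\otimes|k\rangle_d$, and let $v_\perp$ be its part with $k\ge1$. With $A_k=A-k\bar gc/2$,

$$(\Lambda v)_k=kK_1v_k-\sqrt k\,A_{k-1}v_{k-1}+\sqrt{k+1}\,A_k^\dagger v_{k+1}. \tag{12}$$

The mode $d$ plays the role of the velocity in Kramers' equation. In particular,

$$\operatorname{Re}\langle v,\Lambda v\rangle=\|K^{1/2}v\|^2\ge\kappa\|v_\perp\|^2,\qquad\Lambda^\dagger=J\Lambda J,\qquad J=(-1)^{d^\dagger d}. \tag{13}$$

Both $\Lambda$ and $\Lambda^\dagger$ annihilate $\psi\otimes|0\rangle$, and $\rho_{\rm ss}\propto\Psi\Psi^\dagger$. In the even block we work from now on in the orthogonal complement of this vector.

### Trial vector

Fix a block of parity $\nu$: the odd block in region II, or either block in region III. For a small fixed $\epsilon>0$, let $I$ be the set of integers $m\ge0$ of parity $\nu+1$ with $|m-2n_s|\le\epsilon L$. Define

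$$R=\sum_{m\in I}|s(m)|^{-2},\qquad\eta=\frac{1_I}{\sqrt R\,\bar s},\qquad f(m)=\frac1R\sum_{l\in I,\ l<m}|s(l)|^{-2}.$$

Restrict $f\phi$ to parity $\nu$, project out $\psi$, and normalize. Call the result $u_0$. By Eq. (10), $Au_0=\sigma\eta$ for some $\sigma>0$. Section S2 evaluates $\sigma$ and shows that

$$\sigma+\|A^\dagger\eta\|\le e^{-L/C}. \tag{14}$$

Put $y=\sigma\mu/D$. Section S3 extends $u_0$ to a vector $u$ in the domain of $\Lambda$, with $u_1=y\eta$ and

$$\|u_\perp\|+\|\Lambda u\|\le L^C\sigma,\qquad\|K^{-1/2}(\Lambda u)_\perp\|\le C\varepsilon_L\sqrt{y\sigma}. \tag{15}$$

We normalize $u$, which changes it by a factor $1+O(e^{-L/C})$. In the remaining blocks we set $u=0$.

### Counting the slow eigenvalues

Let $Y=(1+N)^{-3/2}$. Section S2 proves that, in every block and for some $C_0>0$,

$$\|v\|^2\le L^{C_0}\left(\|YAv_0\|^2+\|v_\perp\|^2+|\langle u,v\rangle|^2\right). \tag{16}$$

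Define a Hermitian operator $M$ by $(Mv)_0=-A^\dagger Y^2v_1$ and $(Mv)_1=-Y^2Av_0$, with all other components zero. The banded matrices $M$, $YK_1$ and $YA_1^\dagger$ have norm at most $CL$, and $\|Y^2AA^\dagger\|\le CL^2$. Equation (12) therefore gives

$$\operatorname{Re}\langle Mv,\Lambda v\rangle\ge\tfrac12\|YAv_0\|^2-CL^2\|v_\perp\|^2 .$$

Set $\Lambda'=\Lambda+|u\rangle\langle u|$ and $\tau=L^{-C_0-3}$. Adding Eq. (13), we obtain

$$\operatorname{Re}\langle(1+\tau M)v,\Lambda'v\rangle\ge\tfrac\tau2\|YAv_0\|^2+\tfrac\kappa2\|v_\perp\|^2+\tfrac12|\langle u,v\rangle|^2-C\tau^2L^2\|v\|^2 .$$

By Eq. (16), the right side is at least $4\delta\|v\|^2$, where $\delta=\tau L^{-C_0}/16$. Since $\frac12\le1+\tau M\le2$, it follows that $\|(\Lambda'-z)v\|\ge\delta\|v\|$ whenever $\operatorname{Re}z\le\delta$.

The resolvent exists for $\operatorname{Re}z<0$ (Sec. S1). The uniform lower bound extends it to the whole half-plane, with

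$$\|(\Lambda'-z)^{-1}\|\le1/\delta,\qquad\operatorname{Re}z\le\delta. \tag{17}$$

If $u=0$, the block has no slow eigenvalue. Otherwise we use the Weinstein–Aronszajn formula [20]. The eigenvalues of $\Lambda$ in $\operatorname{Re}z<\delta$, with algebraic multiplicity, are the zeros of

$$1-\langle u,(\Lambda'-z)^{-1}u\rangle=\frac{\langle u,(\Lambda'-z)^{-1}\Lambda u\rangle-z}{1-z}.$$

By Eqs. (14), (15) and (17), the inner product on the right is at most $e^{-L/C}$ in modulus. All zeros thus lie in $|z|<\delta/2$, and Rouché's theorem gives exactly one, which we call $\lambda$. It is real because the spectrum of each block of $\mathcal L$ is invariant under conjugation.

### Value of the slow eigenvalue

The eigenvector is $v=u-(\Lambda'-\lambda)^{-1}\Lambda u$, so $\|v-u\|\le L^C\sigma$. Using $\Lambda^\dagger=J\Lambda J$,

$$\lambda\langle Ju,v\rangle=\langle J\Lambda u,v\rangle=y\langle A^\dagger\eta,v_0\rangle+\langle J(\Lambda u)_\perp,v_\perp\rangle .$$

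Here $\langle Ju,v\rangle=1+O(e^{-L/C})$. Since $\langle A^\dagger\eta,u_0\rangle=\sigma$, Eq. (14) shows that the first term on the right is $y\sigma[1+O(e^{-L/C})]$.

Equation (13) gives $\|K^{1/2}v\|^2=\lambda\|v\|^2$. By Eq. (15), the second term is then at most $C\varepsilon_L\sqrt{y\sigma\lambda}$ in modulus. Solving for $\lambda$,

$$\lambda\simeq y\sigma=\frac\mu D\,\sigma^2. \tag{18}$$

In particular $\lambda\neq0$, so the zero eigenvalue is simple. Inserting Eqs. (S2)–(S4) gives Eqs. (4), (6) and (7).

## Supplemental Material

### S1. Equality of the spectra

In this section $L$ is fixed, and constants may depend on it.

**The operator $\Lambda$.** Only the drive changes $N_{\rm tot}=N+d^\dagger d$. It does so by $\pm2$, with matrix elements $O(N_{\rm tot})$. Let $h$ be a smooth, decreasing, compactly supported cutoff equal to one near zero. The commutators $[\Lambda,h(N_{\rm tot}/n)]$ are uniformly bounded and tend strongly to zero as $n\to\infty$.

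Finite Fock vectors are therefore a core for the maximal operator $\Lambda$, and likewise for $\Lambda^\dagger$. Both are accretive, so $e^{-t\Lambda}$ is a contraction semigroup. The estimates in the Methods extend from this core to the full domain.

**Compactness.** We define $e^{-t\mathcal L}$ as the minimal semigroup of Eq. (1) [21]. Its Fock matrix elements obey the master equation. Loss can only increase $\langle h(a^\dagger a/n)\rangle$, and the drive contribution vanishes as $n\to\infty$, so the trace is conserved.

Applying the master equation to $\min(a^\dagger a,n)$ and letting $n\to\infty$ gives, in integrated form,

$$\partial_t\langle a^\dagger a\rangle\le C(1+\langle a^\dagger a\rangle)-2\kappa_2\langle a^\dagger a\rangle^2 .$$

For $t>0$, the photon number is thus bounded independently of the initial state. States of bounded mean photon number form a compact set in trace norm. Hence $e^{-t\mathcal L}$ is compact. The spectrum of $\mathcal L$ consists of eigenvalues, with the same finite algebraic multiplicities as for $\mathcal L^\dagger$ on bounded operators.

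**Injectivity of $\Psi$.** Let $\beta^2=-iG/g$. Define a functional $\ell_r$ on entire functions by $\ell_r(z^{2j})=(\frac12)_j/(r+\frac12)_j$ and $\ell_r(z^{2j+1})=0$. This is well defined because $\operatorname{Re}\gamma>0$ and $\operatorname{Re}g>0$ imply $r\notin(-\infty,0]$. Equation (9) gives

$$\Psi_{mn}=\beta^{m+n}\ell_r(z^{m+n})/\sqrt{m!\,n!}.$$

If $\Psi x=0$, the entire function $F(z)=\sum_n x_n(\beta z)^n/\sqrt{n!}$ satisfies $\ell_r(z^mF)=0$ for all $m$. The identity $\ell_r((1-z^2)F)=\frac r{r+1/2}\ell_{r+1}(F)$ lets us raise $r$ until $\operatorname{Re}r>1$.

For such $r$, the functional is a nonzero multiple of integration against $(1-z^2)^{r-1}$ on $[-1,1]$. The Weierstrass theorem gives $F=0$. Thus $\Psi$ is injective and, being symmetric, has dense range.

**Intertwining.** For bounded $O$, Eq. (11) shows that $X(t)=(e^{-t\mathcal L^\dagger}O)\Psi$ solves $\dot X=-\Lambda X$ when tested against finite Fock vectors. These form a core for $\Lambda^\dagger$, so $X(t)=e^{-t\Lambda}(O\Psi)$. By duality, $e^{-t\mathcal L}(X\Psi^\dagger)=(e^{-t\Lambda^\dagger}X)\Psi^\dagger$.

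The maps $O\mapsto O\Psi$, $J$ and $X\mapsto X\Psi^\dagger$ are injective and preserve parity. They embed the generalized eigenspaces as

$$E_\lambda(\mathcal L^\dagger)\hookrightarrow E_\lambda(\Lambda)\cong E_\lambda(\Lambda^\dagger)\hookrightarrow E_\lambda(\mathcal L).$$

The outer dimensions are equal and finite, so all four agree.

### S2. The birth–death chain

**Shape of the weights.** Equation (9) gives

$$\frac{p(m+1)}{p(m-1)}=\frac m{m+1}\,\frac{G^2}{|q(m/2)|^2}.$$

The product of the factors $m/(m+1)$ is at least $1/(m+1)$. Up to this algebraic factor, $p$ increases along each parity class for $m/2\in(n_-,n_+)$ and decreases elsewhere. Beyond some $m_1\le CL$, the ratio is at most $1/4$.

Region I therefore has one vacuum basin, and region II has one bright basin. Region III has both, separated at $2n_-$. Let $Z_v$ and $Z_b$ be the sums of $p$ over these basins in the chosen parity class.

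**Evaluation of the sums.** Iterating the ratio,

$$p(2j)=\frac{(\frac12)_j}{j!}\frac{(G/|g|)^{2j}}{|(r+\frac12)_j|^2},\qquad p(2j+1)=\frac{j!}{(\frac32)_j}\frac{(G/|g|)^{2j}}{|(r+1)_j|^2}.$$

Because $\kappa_2>0$, $\arg r$ stays away from $\pm\pi$, and Stirling's formula is uniform. For $x=m/2$ of order $L$,

$$p(m)=P_\nu\,x^{-1/2}e^{-V(x)}[1+O(1/L)],\qquad P_{\rm even}=\frac1{\sqrt\pi},\quad P_{\rm odd}=\frac{\sqrt\pi\,|\gamma|}{2G\,\Theta(r)}. \tag{S1}$$

The even formula is asserted only in region III, where $|r|$ is of order $L$.

Put $\omega=V''(n_+)=|g|^2(n_+-n_-)/G^2$. In region III, $V''(n_-)=-\omega$. Laplace's method, with $|s(m)|^2=G^2m\,p(m-1)$, gives

$$Z_b\simeq P_\nu\sqrt{\frac{2\pi}{\omega n_+}}\,e^{-V(n_+)},\qquad R_{\rm III}\simeq\frac1{2G^2P_\nu}\sqrt{\frac{2\pi}{\omega n_-}}\,e^{V(n_-)}. \tag{S2}$$

The even sum $Z_v$ in region III and the sum $R$ in region II decay geometrically from $m=0$. Replacing $q$ by $\gamma$ in them makes a relative error $O(1/L)$. Using $\sum_j(\frac12)_jz^j/j!=(1-z)^{-1/2}$,

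$$Z_v\simeq\frac{|\gamma|}{\sqrt{|\gamma|^2-G^2}}=\frac{|\gamma|}{|g|\sqrt{n_+n_-}},\qquad R_{\rm II}\simeq\frac G{|\gamma|^2\sqrt D}. \tag{S3}$$

The function $f$ differs from the indicator of the bright basin only across the window $I$. The weight there is exponentially small compared with $Z_b$, and also with $Z_v$ in region III. Hence

$$\sigma^2_{\rm odd}\simeq\frac1{RZ_b},\qquad\sigma^2_{\rm even}\simeq\frac1R\left(\frac1{Z_b}+\frac1{Z_v}\right). \tag{S4}$$

In region III, $D=2G^2\omega n_-$, so $\mu/(DRZ_b)\simeq w_b$ in both parities and $\mu/(DRZ_v)\simeq w_v$ in the even one. In particular, the even weights satisfy $Z_b/Z_v\simeq w_v/w_b$. In region II, $D=|g|^2n_+|n_-|$, and $\mu/(DRZ_b)$ gives Eq. (4).

By Eq. (10), $A^\dagger\eta$ is supported next to the ends of $I$, where $\eta$ is exponentially small. In region II only the right end contributes, since $I$ starts at $m=0$. Together with Eq. (S4), this proves Eq. (14).

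**Proof of Eq. (16).** Write $v_0=F\phi$. Since $|q(m/2)|\ge(\kappa+\kappa_2m)/2\ge(1+m)/C$, Eq. (10) gives

$$|\phi(m+1)|\,|F(m+1)-F(m-1)|\le C\,|(YAv_0)(m)|. \tag{S5}$$

In each basin choose a base point $m_*$. This is the first site for the vacuum basin and the site nearest $2n_+$ for the bright basin.

For $m\le m_1$, every site between $m$ and $m_*$ has weight at least $L^{-C}p(m)$. Summing Eq. (S5) along this path gives

$$|\phi(m)|\,|F(m)-F(m_*)|\le L^C\|YAv_0\|.$$

Beyond $m_1$, $|\phi|$ falls by at least a factor two per step. The further increments then contribute a convolution of $|YAv_0|$ with a geometric sequence, whose $\ell^2$ norm is at most $C\|YAv_0\|$.

Thus $v_0$ lies within $L^C\|YAv_0\|$ of the span of the vectors $\phi1_{\rm basin}$. In the odd block the vacuum basin can be omitted, because Eq. (S5) at $m=0$ bounds $F(1)$ itself.

After $\psi$ is projected out, this span is zero in the blocks where we set $u=0$. In the other blocks it is one-dimensional, and contains a unit vector within $e^{-L/C}$ of $u$. Equation (16) follows.

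### S3. The trial vector near the saddle

We first construct vectors $\chi_l$ on which $A$ acts approximately as $\sqrt D$ times a creation operator. We then use them to prove Eq. (15).

**Local basis in region II.** The operator $\zeta=(\bar\gamma c^\dagger-iGc)/\sqrt D$ satisfies $[\zeta,\zeta^\dagger]=1$, and

$$A=\sqrt D\,\zeta^\dagger+\tfrac g2c^\dagger c^2 .$$

The Bogoliubov coefficients are bounded uniformly in $L$. Let $\chi_l$ be the Fock states of $\zeta$. Within $I$,

$$\frac{\eta(m+2)}{\eta(m)}=\frac{\overline{q(m/2)}}{iG}\sqrt{\frac{m+1}{m+2}}. \tag{S6}$$

The vector $\chi_0$ obeys the same recurrence with $q$ replaced by $\gamma$. For small $\epsilon$, both ratios have modulus bounded away from one, and they differ by $O(m/L)$. After a choice of phase,

$$|\eta(m)-\chi_0(m)|\le CL^{-1}e^{-m/C}. \tag{S7}$$

**Local basis in region III.** Put $q_s=q(n_-)$, $e^{2i\theta_s}=-iG/q_s$ and $\xi=(m-2n_-)/\sqrt L$. For a Schwartz function $F$, define on one parity class

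$$(\iota F)(m)=\sqrt2\,L^{-1/4}e^{im\theta_s}F(\xi).$$

Taylor expansion gives $A\iota F=\iota\mathsf AF+\text{error}$, on the opposite parity class, and likewise for the adjoints. Here

$$\mathsf A=e^{i\theta_s}\sqrt{2n_-/L}\,\left(2q_s\partial_\xi+\tfrac12gL\xi\right),\qquad[\mathsf A^\dagger,\mathsf A]=-4n_-\operatorname{Re}(g\bar q_s)=D .$$

The terms of order $L^{3/2}$ cancel by the choice of $\theta_s$. The errors are bounded pointwise by $CL^{1/4}(1+|\xi|)^{-4}$ times a fixed Schwartz seminorm of $F$. The same bound holds for $(K_1-\kappa_s)\iota F$ and $c\,\iota F$.

Let $F_0\propto\exp[\bar gL\xi^2/(8\bar q_s)]$ be the normalized solution of $\mathsf A^\dagger F_0=0$. It decays because $D>0$. Set $F_l=(\mathsf A/\sqrt D)^lF_0/\sqrt{l!}$, and $\chi_l=\iota F_l$ on parity $\nu+1+l$. Both $\xi$ and $\partial_\xi$ are bounded linear combinations of the normalized ladder operators. Each seminorm of $F_l$ therefore grows at most polynomially in $l$, uniformly in $L$.

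Equation (S6) also holds here. Both that ratio and the corresponding ratio for $\chi_0$ equal

$$\exp\left[2i\theta_s+\frac{\bar g\sqrt L\,\xi}{2\bar q_s}+O\!\left(\frac{1+\xi^2}L\right)\right].$$

Multiplying outwards from the center accumulates an error $O((1+|\xi|^3)/\sqrt L)$ in the exponent. For small $\epsilon$ the Gaussian dominates this error on $I$. After a choice of phase,

$$|\eta(m)-\chi_0(m)|\le CL^{-3/4}e^{-\xi^2/C}. \tag{S8}$$

The banded matrix $[A^\dagger,A]$ has entries $O((L+m)^2)$. For $x=\eta-\chi_0$, it follows that

$$\|Ax\|^2=\|A^\dagger x\|^2+\langle x,[A^\dagger,A]x\rangle\le CL .$$

**Saddle damping of order $L$.** This case covers region III in both scalings, and region II with $\kappa=\tilde\kappa L$. Replace $\chi_0$ by $\eta$. By the preceding estimates, each of the vectors

$$A\chi_l-\sqrt{D(l+1)}\,\chi_{l+1},\qquad A^\dagger\chi_l-\sqrt{Dl}\,\chi_{l-1},\qquad(K_1-\kappa_s)\chi_l,\qquad c\chi_l \tag{S9}$$

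has norm at most $C(l+1)^C\sqrt L$.

After multiplication by $K_1^{-1/2}$, each has norm at most $C(l+1)^C$. In region II this follows from $K_1\ge\tilde\kappa L$. In region III, $K_1\ge L/C$ for $m\ge n_-$, and the pointwise bounds make the remaining part negligible.

Put $t=\mu/\sqrt D$, which is at most $1-1/C$, and define

$$u_k=y\,t^{k-1}k^{-1/2}\chi_{k-1},\qquad k\ge1 .$$

Insert this into Eq. (12), first omitting the errors (S9). Level $k=1$ gives $[y(\kappa_s+\mu)-\sigma]\eta$. Level $k\ge2$ gives

$$y\sqrt k\,t^{k-2}\left(\kappa_st-\sqrt D+\sqrt D\,t^2\right)\chi_{k-1}.$$

Both vanish, because $\mu^2+\kappa_s\mu=D$. The errors are summable against $t^k$, so $\|K^{-1/2}(\Lambda u)_\perp\|\le Cy$ and $\|(\Lambda u)_\perp\|\le Cy\sqrt L$. Since $y\sigma=y^2D/\mu\ge y^2L/C$, Eq. (15) follows.

**Region II at fixed $\kappa$.** Now $t\to1$, and the decay in $k$ must come from two-photon loss. Write

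$$\Lambda=\sqrt D\,(\zeta d-\zeta^\dagger d^\dagger)+\Lambda_4,\qquad\Lambda_4=K+\left[\tfrac{\bar g}2(c^{\dagger2}+d^{\dagger2})cd-\text{h.c.}\right].$$

The operator $\Lambda_4$ is an even polynomial of degree four in $\zeta,\zeta^\dagger,d,d^\dagger$, with bounded coefficients. Let $Q(\theta)$ be its quartic part under the substitutions $\zeta,d^\dagger\to e^{-i\theta}$ and $\zeta^\dagger,d\to e^{i\theta}$.

The bracket contributes only to $\operatorname{Im}Q$. Thus $\operatorname{Re}Q=2\kappa_2|c(\theta)|^2\ge1/C$, where $c(\theta)$ is the substituted value of $c$. Define

$$T_k(\theta)=\exp\left[-\frac{(k-1)^2Q(\theta)}{4\sqrt D}\right]=\sum_{j\ \rm even}T_{k,j}e^{ij\theta},\qquad u_k=\frac y{\sqrt k}\sum_{j\ge1-k}T_{k,j}\,\chi_{k-1+j}.$$

Let $E=(1+|j|)^{-10}e^{-k^2/(CL)}$. Taylor expansion in $k$ and integration by parts in $\theta$ give

$$|T_{k,j}|\le CE,\qquad|T_{k+1,j}-T_{k,j}|\le\frac{Ck}LE,\qquad|T_{k,j}|\le\frac{Ck^2}LE\quad(j\neq0),$$

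$$\sqrt D\,(T_{k+1,j}-T_{k-1,j})=-k\,(QT_k)_j+O(E).$$

For $k\ge2$, consider the coefficient of $\chi_{k-1+j}\otimes|k\rangle$ in $\Lambda u$. The quadratic part contributes

$$y\sqrt{Dk}\left[\sqrt{1+\tfrac jk}\;T_{k+1,j}-\sqrt{1+\tfrac j{k-1}}\;T_{k-1,j}\right].$$

The first square root in the bracket differs from one by at most $|j|/k$, and the two differ from each other by at most $Cj^2/k^2$. This contribution is therefore

$$-yk^{3/2}(QT_k)_j+O\big(y\sqrt k\,(1+j^2)E\big).$$

Each quartic monomial shifts the indices by bounded amounts and has matrix element $k^2+O(k(1+j^2))$. Its shift of $j$ is the one encoded in $Q$. Hence $\Lambda_4$ contributes $+yk^{3/2}(QT_k)_j$, with an error of the same size. Terms missing at the boundary of the index range have $k\le C(1+|j|)$, and also fit within this error. The leading terms cancel.

At level one, $T_2=1+O(1/L)$ and $\sigma=y(\sqrt D+O(1))$, so Eq. (S7) gives $\|(\Lambda u)_1\|\le Cy$. By the same estimate, replacing $u_1=y\chi_0$ with $y\eta$ changes levels one and two by $O(y)$.

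Finally, $K_1\ge(1+\zeta^\dagger\zeta)/C$. Inversion reverses operator order, so

$$\|(kK_1)^{-1/2}\chi_{k-1+j}\|\le\frac C{\sqrt{k(k+j)}}\le\frac{C\sqrt{1+|j|}}k .$$

Summing over $j$ and then over $k$,

$$\|K^{-1/2}(\Lambda u)_\perp\|^2\le Cy^2\sum_{k\ge1}\frac{e^{-k^2/(CL)}}k\le Cy^2\ln L\le C\,\frac{\ln L}L\,y\sigma .$$

The same sums without the weight give $\|u_\perp\|+\|\Lambda u\|\le L^C\sigma$. This proves Eq. (15) in the last case. ∎

## References

1. F. Minganti, A. Biella, N. Bartolo and C. Ciuti, Phys. Rev. A **98**, 042118 (2018).
2. G. Beaulieu, F. Minganti, S. Frasca, V. Savona, S. Felicetti, R. Di Candia and P. Scarlino, arXiv:2310.13636.
3. P. Kinsler and P. D. Drummond, Phys. Rev. A **43**, 6194 (1991).
4. F.-X. Sun, Q. He, Q. Gong, R. Y. Teh, M. D. Reid and P. D. Drummond, arXiv:1904.05010.
5. V. Yu. Mylnikov, S. O. Potashin, M. S. Ukhtary and G. S. Sokolovskii, arXiv:2511.13308.
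6. M. Marthaler and M. I. Dykman, Phys. Rev. A **73**, 042108 (2006).
7. Z. R. Lin, Y. Nakamura and M. I. Dykman, Phys. Rev. E **92**, 022105 (2015).
8. F. Thompson and A. Kamenev, Phys. Rev. Research **4**, 023020 (2022).
9. L. Carde, R. Gautier, N. Didier, A. Petrescu, J. Cohen and A. McDonald, arXiv:2507.18714.
10. K. S. Dubovitskii, arXiv:2407.17299.
11. R. Liang and R. Robin, arXiv:2611.01296.
12. D. D. Noachtar and A. A. Clerk, arXiv:2606.07736.
13. D. Roberts, A. Lingenfelter and A. A. Clerk, PRX Quantum **2**, 020336 (2021).
14. N. Bartolo, F. Minganti, W. Casteels and C. Ciuti, Phys. Rev. A **94**, 033841 (2016).
15. D. Roberts and A. A. Clerk, Phys. Rev. X **10**, 021022 (2020).
16. K. Stannigel, P. Rabl and P. Zoller, New J. Phys. **14**, 063014 (2012).
17. J. Dolbeault, C. Mouhot and C. Schmeiser, Trans. Amer. Math. Soc. **367**, 3807 (2015).
18. B. Li and J. Lu, arXiv:2406.09115 and arXiv:2505.12187.
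19. F. Hérau, M. Hitrik and J. Sjöstrand, J. Inst. Math. Jussieu **10**, 567 (2011).
20. T. Kato, *Perturbation Theory for Linear Operators* (Springer), Ch. IV, §6.
21. E. B. Davies, Rep. Math. Phys. **11**, 169 (1977).
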